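\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ua}{U_{\rm app}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{A localized construction of Kasner-like singularities\\ with the optimal loss of derivatives}
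\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct local Kasner-like singular solutions to the Einstein vacuum equations in $1+3$ dimensions from asymptotic data of finite Sobolev regularity, without symmetry or smallness assumptions. For every $s\ge4$ and $r>s+\frac32$, data in $H^r$ give rise to a solution whose frame, connection coefficients and curvature lie in $H^s$. The number $\frac32$ does not depend on the Kasner exponents and is optimal: the curvature need not lie in $H^{r-3/2}$. The earlier constructions \cite{FL,AF,Fr} are for smooth data, and the number of derivatives used in \cite{AF} is unbounded as the exponents vary. We also prove continuous dependence on the data, and uniqueness under convergence of eight derivatives at any positive rate. The main new ingredient is a frequency dependent energy that follows each mode across the particle horizon and respects a reflection grading of the equations.
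\end{abstract}

\tableofcontents

\section{Introduction}

A spacelike singularity is Kasner-like if the metric is modeled on a Kasner solution along each timeline running into it, with exponents that may change from one timeline to the next. For the Einstein vacuum equations
\begin{align}\label{EVE}
{\bf Ric}({\bf g})=0
\end{align}
in $1+3$ dimensions, the singularities of this kind found by Lifshitz and Khalatnikov \cite{LK} have, in suitable coordinates, the profile
\begin{align}\label{profile}
{\bf g}\cong-dt^2+\sum_{i,j=1}^3c_{ij}(x)\,t^{2p_{\max\{i,j\}}(x)}dx^idx^j.
\end{align}
They are not expected to be generic \cite{BKL}, and the natural way to produce them is to prescribe $p_i,c_{ij}$ at $t=0$ and solve forward in time. We ask how many derivatives of these data the solution really needs. The related work falls into three groups.
\begin{enumerate}
\item {\bf Constructions.} The first results assumed analyticity or symmetry, see for instance \cite{KR,Ren,AR,ABIL,Kl}. Fournodavlos and Luk \cite{FL} removed both assumptions for smooth data on $\TT$. Athanasiou and Fournodavlos \cite{AF} localized this construction in space. Franco-Grisales \cite{Fr} treated smooth geometric data, in the sense of Ringstr\"om \cite{Rin}, on closed manifolds and with a nonlinear scalar field.
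\item {\bf Singularity formation.} In the sub-critical regime, Kasner singularities are stable \cite{FRS}. Large classes of solutions are now known to induce data on the singularity \cite{FR}, also locally in space \cite{Fr2}.
\item {\bf Linear scattering.} For the wave equation on an exact Kasner background, asymptotic data and Cauchy data differ in regularity by half a derivative. This was proved up to an arbitrarily small loss by Ringstr\"om \cite{RinW} and sharply by Li \cite{Li}. Li also showed that, for the linearized Einstein--scalar field system, the number of derivatives lost or gained can become unbounded near the boundary of the sub-critical regime.
\end{enumerate}

\subsection{Goal and motivation}

The constructions \cite{FL,AF,Fr} first build an approximate solution to a high order in $t$. In \cite{AF}, each step gains a factor $t^\ve$, with $\ve=\min\{1-p_3,p_3-p_2\}$, and costs two derivatives. As observed in \cite[Remark 1.3]{AF}, this method would require $C^r$ data with $r\to\infty$ as $\ve\to0$. On the basis of \cite{Li}, an unbounded loss is also anticipated in \cite{Fr} when passing between regular data and data on the singularity.

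We show that in vacuum, going forward from the singularity, the loss is bounded, and we determine it. The curvature has $\frac32$ derivatives fewer than the data, up to an endpoint that is not attained. This holds for all exponents and all data allowed in \cite{AF}. Since the curvature involves two derivatives of the metric, this is the nonlinear counterpart of the half derivative gained by linear waves.

\subsection{Asymptotic data in 1+3 vacuum}

We use the data of \cite{FL} and \cite[Definition 1.1]{AF}, at finite regularity.
\begin{definition}\label{def:data}
Let $Q\subset\mathbb R^3$ be an open cube and $r>\frac52$. Functions $p_i$ and $c_{ij}=c_{ji}$ in $H^r(Q)$ form an \emph{$H^r$ data set} if the following hold on $\overline Q$.
\begin{enumerate}
\item $c_{ii}>0$, $p_1<p_2<p_3$ and $\sum_ip_i=\sum_ip_i^2=1$.
\item With $\beta_l=\frac12\log c_{ll}$ and $\mathcal V=e^{\beta_1+\beta_2+\beta_3}$,
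\begin{align}\label{mom}
\sum_l(p_l-p_i)\partial_i\beta_l-\partial_ip_i+\mathcal V^{-1}\sum_{l>i}\partial_l(\mathcal V\kappa_i{}^l)=0,\qquad i=1,2,3,
\end{align}
where $\kappa_1{}^2=(p_1-p_2)\frac{c_{12}}{c_{22}}$, $\kappa_2{}^3=(p_2-p_3)\frac{c_{23}}{c_{33}}$ and $\kappa_1{}^3=(p_2-p_1)\frac{c_{12}c_{23}}{c_{22}c_{33}}+(p_1-p_3)\frac{c_{13}}{c_{33}}$.
\end{enumerate}
\end{definition}
A data set determines an upper triangular matrix $(f_{Ia})$ by
\[
f_{II}=c_{II}^{-1/2},\quad f_{12}=-f_{11}\frac{c_{12}}{c_{22}},\quad f_{23}=-f_{22}\frac{c_{23}}{c_{33}},\quad f_{13}=f_{11}\Big(\frac{c_{12}c_{23}}{c_{22}c_{33}}-\frac{c_{13}}{c_{33}}\Big).
\]

\subsection{Brief framework}

By a \emph{solution} we mean a vacuum metric ${\bf g}=-dt^2+g_{ij}dx^idx^j$, together with an orthonormal frame $e_0=\partial_t$, $e_I=e_{Ia}\partial_a$ that is parallel along $e_0$. With ${\bf D}$ the Levi-Civita connection, set
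\[
k_{IJ}={\bf g}({\bf D}_{e_I}e_J,e_0),\qquad\gamma_{IJL}={\bf g}({\bf D}_{e_I}e_J,e_L),
\]
and let ${\bf R}$ denote the frame components of the Riemann tensor. The data are attained in the following sense (no summation):
\begin{align}\label{asym}
\begin{split}
|\partial_x^\alpha(e_{Ia}-f_{Ia}t^{-p_I})|&\le C_\alpha t^{-p_a+|p_I-p_a|+\theta},\\
|\partial_x^\alpha(k_{IJ}+\delta_{IJ}p_It^{-1})|&\le C_\alpha t^{-1+|p_I-p_J|+\theta}.
\end{split}
\end{align}
For any $\theta>0$ these bounds imply the profile \eqref{profile}. We use the following result, in a purely qualitative way.
\begin{theoremA}[{\cite[Theorems 1.1--1.3 and 4.1]{AF}}]
Given a smooth data set on $\overline Q$ and a cube $Q'\Subset Q$, there are $T'>0$ and a smooth solution on $(0,T']\times Q'$ that satisfies \eqref{asym} for all $\alpha$, with $\theta=\min_{\overline Q}\{1-p_3,p_3-p_2\}$. Near $t=0$ it is the only solution with these properties.
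\end{theoremA}

\subsection{Main results}

\begin{theorem}[Existence]\label{thm:exist}
Let $s\ge4$ and $r>s+\frac32$ be real numbers, and let $Q'\Subset Q$ be cubes. To every $H^r$ data set on $Q$ there correspond $T>0$ and a $C^2$ solution on $(0,T]\times Q'$ with the following properties.
\begin{enumerate}
\item $e,k,\gamma,{\bf R}\in C((0,T];H^s(Q'))$, and $tk$, $t\gamma$, $t^2{\bf R}$ are bounded in $H^s(Q')$.
\item The bounds \eqref{asym} hold for $|\alpha|\le s-3$ with some $\theta>0$, and for $|\alpha|\le s-5$ with $\theta=\min_{\overline Q}(1-p_3)$.
\item For smooth data, the solution extends the one of Theorem A. If a sequence of data sets is bounded in $H^r$ and converges uniformly to a data set, then $T$ can be chosen uniformly along its tail, and $e,k,\gamma,{\bf R}$ converge in $C_{loc}((0,T];H^s(Q'))$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is given in Section \ref{subsec:proof}, on the basis of Propositions \ref{prop:dense}, \ref{prop:stab} and \ref{prop:smooth}.
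\end{proof}
Smooth data sets are dense in the sense of Proposition \ref{prop:dense}. Hence point 3 characterizes the solution near $t=0$, independently of $s$, $r$ and the cubes.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let the data be of class $C^8$. Any $C^3$ solution that satisfies \eqref{asym} for $|\alpha|\le8$ and some $\theta>0$ coincides near $t=0$ with the solution of Theorem \ref{thm:exist}.
\end{theorem}
In \cite[Theorem 1.3(ii)]{AF}, the number of derivatives depends on $\ve$ and the rate is prescribed. Theorem \ref{thm:uniq} is proved in Section \ref{subsec:uniq}. The next result, proved in Section \ref{sec:sharp}, shows that the condition $r>s+\frac32$ cannot be relaxed near any Kasner solution.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $r>\frac{11}2$ and let $\bar p_1<\bar p_2<\bar p_3$ be constant Kasner exponents. Arbitrarily close in $H^r$ to a constant data set with these exponents, there is an $H^r$ data set whose solution satisfies ${\bf R}(t,\cdot)\notin H^{r-3/2}(O)$, for every small $t>0$ and every non-empty open set $O\subset Q'$.
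\end{theorem}

We also obtain the existence theorem of \cite{FL} at finite regularity.
\begin{corollary}
If $H^r$ functions on $\TT$ satisfy the conditions of Definition \ref{def:data}, with $r>s+\frac32$ and $s\ge4$, then points 1 and 2 of Theorem \ref{thm:exist} hold for a solution on $(0,T]\times\TT$.
\end{corollary}
\begin{proof}
Cover $\TT$ by finitely many cubes. For small $t$ the local solutions agree on overlaps, by point 3.
\end{proof}

\begin{remark}[Scope]
The range $s\ge4$ is that of \cite[Theorem 1.1]{AF}. We do not claim that this lower bound is optimal. Theorem \ref{thm:sharp} concerns the curvature; the gauge dependent variables $e,k,\gamma$ may be somewhat more regular. The regularity of the data is measured in the coordinates of \eqref{profile}, and $T$ does depend on the exponents. We make no statement about the inverse map, from Cauchy data to asymptotic data.
\end{remark}

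\subsection{Method of proof}

We prove bounds for the smooth solutions of Theorem A that involve only the $H^r$ norm of the data, and then pass to the limit. Since these are true vacuum solutions, all constraint equations can be used in the estimates.

{\it Step 1. Following a mode across the horizon.} We freeze the exponents at a point and consider the size $\Omega\approx\max\{1,t^{1-p_a}|\xi_a|\}$ of a frequency $\xi$ at the scale of the particle horizon. While $\Omega=1$, the equations are essentially ODEs. Afterwards we use Friedrich's symmetric hyperbolic system \cite{Fri}. The constraints force the curvature to be transverse, and $t^2{\bf R}$ then grows like $\Omega^{3/2}$. We therefore weight the energy by $\Omega^{-3/2}$. In the short time intervals in which the dominant direction changes, we add a strong damping, which costs arbitrarily few derivatives. Splitting at a frequency dependent horizon crossing time goes back to the linear analysis in \cite{RinW,Li}.

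{\it Step 2. The reflection grading.} Outside the horizon, the off-diagonal components of the frame grow like $t^{|p_I-p_J|}$. A generic error term would be amplified by a power of $|\xi|$ that is unbounded as $p_3\to1$. Pointwise improvements by $t^{|p_I-p_J|}$ are central in \cite{FL,AF}, and related Fourier weights of unbounded order appear in \cite{Li}. We derive the improvements from the invariance of the equations under reflections of the frame, and we encode them in Fourier weights of order at most $\frac32$. The resulting spaces form a graded algebra, so the improvements hold at top order. The leading order profile, mollified, is then a sufficient approximate solution.

{\it Step 3. Localization.} Fourier weights are not local. We compensate by cutting off and restarting the solution at dyadic times, on slowly shrinking balls.

\section{Smooth approximation for the asymptotic constraint equations}

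Integrating \eqref{mom} from mollified free data, as in \cite[Proposition 2.1]{AF}, would cost a derivative. The following argument avoids this.

\begin{proposition}\label{prop:dense}
Let $r>\frac52$ and $Q'\Subset Q$. Every $H^r$ data set on $Q$ is the limit of smooth data sets on $\overline{Q'}$, in $H^{r'}(Q')$ for all $r'<r$.
\end{proposition}
\begin{proof}
Parametrize $p=(p_1,p_2,p_3)$ by the angle $\phi$ on the Kasner circle. Use the unknowns $z=(\phi,\beta_1,\beta_2,\beta_3)$ and $\pi_{il}=\mathcal V\kappa_i{}^l$, $i<l$. Then \eqref{mom} reads
\[
\Phi_i(z,\pi):=\vartheta_i(z)\cdot\partial_iz+\sum_{l>i}\partial_l\pi_{il}=0,\qquad
\vartheta_i=\mathcal V\Big(\sum_l(p_l-p_i)d\beta_l-dp_i\Big).
\]
The one-forms $\vartheta_i$ are pointwise independent, because $(1,1,1)$, $p$ and $dp/d\phi$ are. Fix a smooth vector field $Y(z)$ with $\vartheta_i(Y)=\delta_{i3}$.

Call a family $\psi_\lambda$, $\lambda\to\infty$, \emph{tame} if $\|\psi_\lambda\|_{C^k(Q')}\le C_k\lambda^k$ for all $k$. Call it \emph{negligible} if in addition $\|\psi_\lambda\|_{L^2(Q')}=O(\lambda^{-r})$. By interpolation, a negligible family is $O(\lambda^{j-r'})$ in $H^j$, for all $j\ge0$ and $r'<r$. In particular, it tends to zero in $H^{r'}$, and its first derivatives are tame.

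Extend $z,\pi$ from a neighborhood of $\overline{Q'}$ to a torus. Let $(z_\lambda,\pi_\lambda)=S_\lambda(z,\pi)$, where $S_\lambda$ has symbol $\varphi(\xi/\lambda)$, with $\varphi\in C_c^\infty$ equal to one on the unit ball. We claim that $\Phi(z_\lambda,\pi_\lambda)$ is negligible. It is tame, and with $a=\vartheta(z)\in H^r$ and $b=\partial z\in H^{r-1}$,
\[
\Phi(z_\lambda,\pi_\lambda)=S_\lambda\Phi(z,\pi)+(\vartheta(z_\lambda)-a)S_\lambda b+[a,S_\lambda]b.
\]
The first term decays rapidly on $Q'$, and the second is $O(\lambda^{-r})$ in $L^2$. Let $\zeta,\xi'$ be the frequencies of $a,b$. The symbol of the commutator is bounded by $C\min\{1,|\zeta|/\lambda\}$, and it vanishes unless $\max\{|\zeta|,|\xi'|\}\ge\lambda/2$. It is thus at most $C\lambda^{-r}(|\zeta|^r+|\zeta||\xi'|^{r-1})$, and Young's inequality proves the claim.

Next, set $z'=z_\lambda+yY(z_\lambda)$. The equation $\Phi_3(z')=0$ is an ODE
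\[
\partial_3y=F_1(z_\lambda,y)\Phi_3(z_\lambda)+yF_2(z_\lambda,y)\cdot\partial_3z_\lambda,
\]
with $F_1,F_2$ smooth for small $y$. Solve it with $y=0$ on the bottom face of $Q'$. Gr\"onwall's inequality, applied to this equation and its derivatives, shows that $y$ exists on $\overline{Q'}$ for large $\lambda$ and is negligible. For $i=1,2$ we have $\vartheta_i(Y)=0$, so that
\[
|\Phi_i(z',\pi_\lambda)-\Phi_i(z_\lambda,\pi_\lambda)|\le C|y|(|\partial z_\lambda|+|\partial y|).
\]
Hence $\Phi_i(z',\pi_\lambda)$ is negligible, and so is its primitive in $x^3$ that vanishes on the bottom face. Subtracting this primitive from $(\pi_\lambda)_{i3}$ solves the two remaining equations.
\end{proof}

\section{The Einstein vacuum equations as a graded symmetric hyperbolic system}\label{sec:system}

Fix constant Kasner exponents $\bar p_1<\bar p_2<\bar p_3$ and set
\[
q_a=1-\bar p_a,\qquad q_0=0,\qquad\ve=\min\{q_3,q_2-q_3\}.
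\]
The Kasner relations give $q_1\le\frac43$ and $\sqrt{q_1}=\sqrt{q_2}+\sqrt{q_3}$. Hence any two of $q_0,\dots,q_3$ differ by at least $\ve$. With $x=\sqrt{q_3/q_2}$, we also have
\begin{align}\label{qineq}
\frac{q_2}{q_1}+\frac{q_3}{q_2}=\frac1{(1+x)^2}+x^2\ge\frac12\Big(\frac1{1+x}+x\Big)^2\ge\frac12.
\end{align}

For a small $\nu>0$, chosen below, define $D=t\partial_t$, $\nabla_a=t^{q_a}\partial_a$ and
\[
h_{Ia}=t^{\nu+\bar p_a}e_{Ia},\qquad\rho=\frac{t^{4\nu}}{\det h},\qquad K=-tk,\qquad\Gamma=t\gamma,\qquad E_I=te_I=t^{-\nu}h_{Ia}\nabla_a.
\]
Let $\cE,\cB$ be $t^2$ times the electric and magnetic parts of the curvature. They are symmetric and trace-free, and they determine ${\bf R}$. The structure equations and the Bianchi identities \cite{Fri,EvE} give the following evolution equations for $U=(\rho,h,K,\Gamma,\cE,\cB)$:
\begin{align}\label{evol}
\begin{split}
D\rho&=(\nu-1+\tr K)\rho,\qquad Dh_{Ia}=(\nu+\bar p_a)h_{Ia}-K_{IL}h_{La},\\
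DK&=K-K^2-\cE,\qquad D\Gamma_{IJL}=\Gamma_{IJL}-K_{IM}\Gamma_{MJL}+\epsilon_{JLM}\cB_{IM},\\
D\cE&=\curl\cB+2(1-\tr K)\cE+3(K\cE)^\circ,\\
D\cB&=-\curl\cE+2(1-\tr K)\cB+3(K\cB)^\circ.
\end{split}
\end{align}
Here ${}^\circ$ is the symmetric trace-free part, and $(\curl\cE)_{IJ}$ is the symmetric part of $\epsilon_{ILM}E_L\cE_{MJ}+\Gamma\star\cE$. The symbol $\star$ stands for a constant linear combination of contractions with $\delta$ and $\epsilon$. A solution also satisfies the torsion, Codazzi, Gauss and divergence constraints
\begin{align}\label{constr}
\begin{split}
E_Ih_{Ja}-E_Jh_{Ia}&=(\Gamma_{IJL}-\Gamma_{JIL})h_{La},\\
E_IK_{JL}-E_JK_{IL}&=\epsilon_{IJM}\cB_{LM}+\Gamma\star K,\\
E_I\Gamma_{JLM}-E_J\Gamma_{ILM}&=\mathcal G\big(\cE+K^2-(\tr K)K\big)_{IJLM}+\Gamma\star\Gamma,\\
E_I\cE_{IJ}=\Gamma\star\cE+K\star\cB,&\qquad E_I\cB_{IJ}=\Gamma\star\cB\pm\epsilon_{JLM}(K\cE)_{LM}.
\end{split}
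\end{align}
The injective linear map $\mathcal G$ expresses the curvature of a $3$-manifold in terms of its Ricci tensor. The sign in the last equation plays no role. Solving the first constraint for $\Gamma$, using $h^{-1}=t^{-4\nu}\rho\operatorname{adj}h$, we find
\begin{align}\label{Gamma}
\Gamma=t^{-5\nu}\mathcal P^b(\rho,h)\nabla_bh,
\end{align}
with $\mathcal P^b$ polynomial. We abbreviate \eqref{evol} and \eqref{constr} as
\[
DU=\cA^IE_IU+\cQ(U),\qquad\cC^IE_IU=\cQ_c(U).
\]
The matrices $\cA^I,\cC^I$ are constant, and $\cQ,\cQ_c$ are polynomials of degree two. The $\cA^I$ are symmetric and act only on $(\cE,\cB)$. We call \eqref{evol}--\eqref{Gamma} the \emph{full system}.

We use three standard facts about the symmetric hyperbolic system \eqref{evol}, see \cite{Maj,Fri}. Smooth data on $\TT$ have a smooth solution, which continues as long as its $C^1$ norm stays bounded. Solutions of class $C^1$ are unique in domains of dependence. If the data on a ball are induced by a smooth vacuum solution, then the solution of \eqref{evol} comes from a vacuum solution in the domain of dependence of that ball. When $|h|\le1$, the speeds of propagation are $O(t^{\ve-\nu-1})$. For small $t$, the regions $\{|x|<R-t^{\ve/2}\}$ then have spacelike future boundary.

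\subsection{The grading}

Assign to the indices the following degrees in $\mathbb Z_2^2$:
\[
\deg1=(1,1),\qquad\deg2=(0,1),\qquad\deg3=(0,0).
\]
The degree of a component of $\rho,h,K,\Gamma,\cE$, or of $\nabla_a$, is the sum of the degrees of its indices. For $\cB$ we add $\deg1+\deg2+\deg3$. In each equation of the full system all monomials have the same degree, since the equations are formed by contractions. For $d=(i,j)$ with $i,j\in\{0,1\}$, let
\[
\ell_d=i(q_1-q_2)+j(q_2-q_3).
\]
Then $\ell_{d+d'}\le\ell_d+\ell_{d'}$, $\ell_{\deg I+\deg J}=|\bar p_I-\bar p_J|$ and $q_a=q_3+\ell_{\deg a}$.

The \emph{graded $H^j$ norm} of a function of degree $d$ is $t^{-\ell_d}\|\cdot\|_{H^j}$, and likewise for $C^j$. These norms satisfy the usual product estimates. In them, $\nabla_a$ gains a factor $t^{q_3}$ at the cost of one derivative.

\subsection{The growth rate inside the horizon}

Let $\bar K=\operatorname{diag}(\bar p_I)$, $\bar U=(0,0,\bar K,0,\bar K-\bar K^2,0)$ and $\Lambda=\cQ'(\bar U)$. The linear maps $\Lambda$ and $\cQ_c'(\bar U)$ preserve degrees. For $L\ge1$, consider the inner product with norm
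\[
|W|_S^2=|\rho|^2+|h|^2+L|K|^2+L|\Gamma|^2+|\cE|^2+|\cB|^2,\qquad W=(\rho,h,K,\Gamma,\cE,\cB).
\]
The matrices $\cA^I$ are symmetric for it.

\begin{lemma}\label{lem:alg}
For every $\eta\in(0,1)$ there are $L,C$ such that, for $0\le\nu\le\eta/20$, $a=1,2,3$ and all complex $W$,
\[
\operatorname{Re}\langle\Lambda W,W\rangle_S\le\Big(\frac32q_a+\frac\eta{10}\Big)|W|_S^2+C|W|_S|\cC^aW|.
\]
\end{lemma}
\begin{proof}
By projecting onto $\ker\cC^a$, we may assume that $\cC^aW=0$. Then $h_{Ib}$, $K_{IJ}$, $\Gamma_{IJL}$ vanish for $I\ne a$, and $\cE_{aJ}=\cB_{aJ}=0$. In particular, the terms $\cE$ and $\cB$ in the equations for $K$ and $\Gamma$ contribute nothing to the inner product. The remaining terms for $\rho$, $h$, $K$, $\Gamma$ give the rates
\[
\nu,\qquad\nu+\bar p_b-\bar p_a,\qquad1-2\bar p_a,\qquad q_a,
\]
which are all at most $\frac32q_a+\nu$.

Let $b,c$ be the two indices other than $a$. Since $\cE_{bb}=-\cE_{cc}$,
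\[
\operatorname{Re}\langle3(\bar K\cE)^\circ,\cE\rangle=3(\bar p_b+\bar p_c)(|\cE_{bb}|^2+|\cE_{bc}|^2)=\tfrac32q_a|\cE|^2,
\]
and the same holds for $\cB$. The terms linear in $K,\Gamma$ in the equations for $\cE,\cB$ contribute at most $C_0(|K|+|\Gamma|)(|\cE|+|\cB|)\le2C_0L^{-1/2}|W|_S^2$, with $C_0$ independent of $L$. It remains to take $L$ large.
\end{proof}

\section{Weighted norms and an approximate solution}

\subsection{Choice of parameters}

Let $s\ge4$ and $s+\frac32<r\le s+2$, and fix $\theta_0\in(0,\ve]$. Set
\[
\iota=\tfrac16(r-s-\tfrac32),\qquad\sigma=r-3\iota=s+\tfrac32+3\iota,\qquad\eta=\tfrac12\iota\theta_0.
\]
Take $L$ from Lemma \ref{lem:alg}, and then $N\ge1$ with $N\ve\ge\|\Lambda\|_S$ for all $\nu\le1$. Finally, set
\[
\mu=\frac\eta{20(3N+2)},\qquad\nu=\frac{\mu\ve}{10}.
\]

We work on $\TT=(\mathbb R/2\pi\mathbb Z)^3$ and write $B(R)$ for the ball of radius $R$ about the origin. By \emph{normalized data} we mean exponents $p_i$ satisfying the Kasner relations on $\TT$, and an upper triangular matrix $f$ with positive diagonal, such that
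\begin{align}\label{normalized}
\|p-\bar p\|_{H^r}\le\delta,\qquad\|f\|_{H^r}+\sum_a\|f_{aa}^{-1}\|_{H^r}\le\mathcal K.
\end{align}
The number $\delta\ll\nu$ is chosen small in terms of the preceding parameters. The number $\mathcal K$ is arbitrary, and $t\le T$ with $T$ small in terms of everything else. In Sections 4 and 5, constants $C$ do not depend on $\delta,\mathcal K,T$.

\subsection{The weights}

For $\xi\in\mathbb Z^3$, let $[\xi]=\max\{1,|\xi_1|,|\xi_2|,|\xi_3|\}$, $[\xi_a]=\max\{1,|\xi_a|\}$ and $\xi_0=1$. Introduce the slightly later and earlier times $t_\pm=t^{1\mp\mu}$, and define
\begin{gather*}
\Omega_\pm=\max_{0\le a\le3}t_\pm^{q_a}|\xi_a|,\qquad\Theta=(\Omega_+/\Omega_-)^N,\\
\omega_1=t_+^{q_1}[\xi],\qquad\omega_2=\max\{\omega_1^{q_2/q_1},\,t_+^{q_2}|\xi_2|,\,t_+^{q_2}|\xi_3|\},\\
w'=\min\{1,\omega_1\}^{1-q_2/q_1},\qquad w''=\min\{1,\omega_2\}^{1-q_3/q_2},\qquad w_{(i,j)}=(w')^i(w'')^j.
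\end{gather*}
For a function $\phi$ of degree $d$ and $\sigma'\in\{\sigma-1,\sigma\}$, set
\[
M_{\sigma',d}(t,\xi)=\frac{[\xi]^{\sigma'}}{\Omega_+^{3/2}\,\Theta\,w_d},\qquad\|\phi\|_{\sigma',d}=\|M_{\sigma',d}\widehat\phi\|_{\ell^2}.
\]
For a collection of components, such as $U$ or the terms of an equation, $M$ acts on each component according to its degree. We then write $\|\cdot\|_{\sigma'}$. For fields with the same components as $U$, we combine them using $|\cdot|_S$.

The following properties are read off from the definitions.
\begin{itemize}
\item[(W1)] We have $t^{\ell_d}\le w_d\le1$, $w_dw_{d'}\le w_{d+d'}$, $Dw_d\ge0$ and $t^{q_b}\le t^\ve w_{\deg b}$. Moreover,
\[
w'\le t_+^{q_1-q_2}[\xi]^{1-q_2/q_1},\qquad w''\le t_+^{q_2-q_3}[\xi]^{1-q_3/q_2}.
\]
\item[(W2)] In the maximum norm, $\Omega_\pm$ and $\omega_2$ are Lipschitz in $\xi$, with constants $t_\pm^{q_3}$ and $t_+^{q_2}$. Also, $\Omega_\pm\ge t_\pm^{q_a}[\xi_a]$ and $t_+^{q_2}\max\{[\xi_2],[\xi_3]\}\le\omega_2\le t_+^{q_2}[\xi]$.
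\item[(W3)] If $\omega_1\le1$, then $\omega_1\le\omega_2$ and $\omega_1\le w_{\deg1}$. If $\omega_2\le1$, then $\omega_1\le1$ and $\omega_2\le w_{\deg2}$. If $w_{\deg1}<1$, then $\omega_1<1$.
\end{itemize}
Next, $1\le\Theta\le t^{-3N\mu}$ and
\begin{align}\label{Theta}
\Theta(\xi')\le C[\xi-\xi']^\iota\,\Theta(\xi).
\end{align}
Indeed, if $[\xi-\xi']\le t^{-\ve/2}$, then $\Omega_\pm$ change by at most a factor of two. Otherwise $t^{-3N\mu}\le[\xi-\xi']^\iota$. In particular, $\Theta\le C[\xi]^\iota$. Together with (W1) and \eqref{qineq}, this gives
\begin{gather}\label{embed}
\|\phi\|_{H^{s+2\iota}}+t_+^{-\ell_d}\|\phi\|_{H^{s-3/2+2\iota}}\le C\|\phi\|_{\sigma,d}\le Ct^{-\ell_d}\|\phi\|_{H^\sigma},\\
\label{deriv}\|\nabla_b\phi\|_{\sigma-1,d+\deg b}\le t^\ve\|\phi\|_{\sigma,d}.
\end{gather}
For fixed $t$, the norm $\|\cdot\|_{\sigma',d}$ is equivalent to that of $H^{\sigma'-3/2}$.

For all but countably many $t$, and all $\xi$, the maxima defining $\Omega_\pm$ are attained at unique indices $a_\pm$, and $q_{a_+}\ge q_{a_-}$. Define the zones
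\[
Z_a=\{\xi:a_+=a_-=a\},\quad a=0,1,2,3,\qquad Z_*=\{\xi:a_+\ne a_-\}.
\]
On $Z_0$ we have $\Omega_\pm=1$ and $\omega_1,\omega_2\le1$. For $a\ge1$, comparing at $t_+$ when $q_b>q_a$ and at $t_-$ when $q_b<q_a$, we find
\begin{align}\label{dominant}
t^{q_b}|\xi_b|\le t^{\mu\ve}\,t^{q_a}|\xi_a|\qquad\text{on $Z_a$, for all $b\in\{0,1,2,3\}\setminus\{a\}$}.
\end{align}
Finally, by direct differentiation and the choice of $\mu$,
\begin{align}\label{damping}
D\log(\Omega_+^{3/2}\Theta)=(\tfrac32+N)(1-\mu)q_{a_+}-N(1+\mu)q_{a_-}\ge\tfrac32q_{a_+}+N(q_{a_+}-q_{a_-})-\tfrac\eta{20}.
\end{align}

\subsection{Products and commutators}

When $\phi,\psi$ have frequencies $\zeta,\xi'$, we write $\xi=\zeta+\xi'$ and $n=\min\{[\zeta],[\xi']\}$. Let $\phi\diamond\psi$ be the function with Fourier coefficients $\sum_{\zeta+\xi'=\xi}n|\widehat\phi(\zeta)||\widehat\psi(\xi')|$.

\begin{lemma}\label{lem:prod}
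For $\sigma'\in\{\sigma-1,\sigma\}$ and all degrees $d,d'$,
\[
\|\phi\psi\|_{\sigma',d+d'}\le C\|\phi\|_{\sigma',d}\|\psi\|_{\sigma',d'},\qquad
\|\phi\diamond\psi\|_{\sigma',d+d'}\le C\|\phi\|_{\sigma,d}\|\psi\|_{\sigma',d'}.
\]
\end{lemma}
\begin{proof}
Write $\xi=\xi^h+\xi^l$ with $n=[\xi^l]\le[\xi^h]$, and let $\lambda_a=n^{-1}+[\xi_a]^{-1}$. We claim that for all degrees $d_h,d_l$,
\begin{align}\label{kernel}
M_{\sigma',d_h+d_l}(\xi)\le C(\lambda_1\lambda_2\lambda_3)^{\frac12+\iota}M_{\sigma',d_h}(\xi^h)\,M_{\sigma-1,d_l}(\xi^l).
\end{align}
We compare the factors one by one. We have $\Omega_+(\xi^l)\le n$, and (W2) gives $\Omega_+(\xi^h)\le n(\max_a\lambda_a)\,\Omega_+(\xi)$. By \eqref{Theta}, the factors $\Theta$ cost $Cn^{2\iota}$.

If $w''$ occurs in $w_{d_h+d_l}$, then it occurs in exactly one of $w_{d_h},w_{d_l}$. Both $\omega_2(\xi^h)$ and $\omega_2(\xi^l)$ are at most $\omega_2(\xi)+t_+^{q_2}n$. By (W2), this factor therefore costs at most $n\min\{\lambda_2,\lambda_3\}$. Similarly, $w'$ costs at most $\max\{1,[\xi^h]/[\xi]\}$, which is absorbed by $([\xi]/[\xi^h])^{\sigma'}$.

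Order the $\lambda_a$ as $2\ge\lambda_{(1)}\ge\lambda_{(2)}\ge\lambda_{(3)}\ge n^{-1}$. The quotient of the weights in \eqref{kernel} is then at most
\[
Cn^{1-\sigma}\,n^{\frac32+2\iota}(n\lambda_{(1)})^{\frac32}(n\lambda_{(2)})\le Cn^{-\frac12-\iota}\lambda_{(1)}^{\frac32}\lambda_{(2)},
\]
since $\sigma\ge\frac{11}2+3\iota$. This proves \eqref{kernel}.

We have $\lambda_a^{1/2+\iota}\le[\xi^l_a]^{-1/2-\iota}+[\xi_a]^{-1/2-\iota}$. By Cauchy--Schwarz, convolution in one variable with this kernel is a bounded bilinear map $\ell^2\times\ell^2\to\ell^2$. Applying this in each of the three variables gives the first estimate. For the second, let the low frequency factor absorb $n$ if $\sigma'=\sigma$, and let $\phi$ absorb it if $\sigma'=\sigma-1$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $\sigma'\in\{\sigma-1,\sigma\}$ and write $M_d=M_{\sigma',d}$. For all degrees $d,d'$,
\begin{align}\label{outside}
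\big\|\one_{Z_0}M_{d+d'+\deg b}\,\widehat{\phi\nabla_b\psi}\big\|_{\ell^2}\le Ct^{\mu\ve}\|\phi\|_{\sigma,d}\|\psi\|_{\sigma',d'}.
\end{align}
If $d=\deg I+\deg b$ for some index $I$, then also
\begin{align}\label{comm}
\big\|M_{d'+\deg I}(\phi\nabla_b\psi)-\phi\nabla_bM_{d'}\psi\big\|_{L^2}\le Ct^{\mu\ve}\|\phi\|_{\sigma,d}\|\psi\|_{\sigma',d'}.
\end{align}
\end{lemma}
\begin{proof}
We always have $|\xi_b'|\le|\xi_b|+n$. On $Z_0$, (W3) gives $t_+^{q_b}|\xi_b|\le w_{\deg b}(\xi)$. Together with (W1), this yields
\begin{align}\label{gain}
t^{q_b}|\xi_b'|\le Ct^{\mu\ve}\,n\,w_{\deg b}(\xi).
\end{align}
Since $M_{d+d'+\deg b}\,w_{\deg b}\le M_{d+d'}$, Lemma \ref{lem:prod} gives \eqref{outside}.

Up to a factor $i$, the symbol of the operator in \eqref{comm} is $m_1+m_2$, where
\[
m_1=\big(M_{d'}(\xi)-M_{d'}(\xi')\big)t^{q_b}\xi_b',\qquad m_2=\big(M_{d'+\deg I}(\xi)-M_{d'}(\xi)\big)t^{q_b}\xi_b'.
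\]
Below we use Young's inequality together with the bound
\begin{align}\label{l1}
\sum_\zeta[\zeta]^2w_d(\zeta)^{-1}|\widehat\phi(\zeta)|\le C\|\phi\|_{\sigma,d},
\end{align}
which holds because $\Omega_+^{3/2}\Theta\le C[\zeta]^{3/2+\iota}$ and $\sigma-\frac32-\iota>\frac72$.

{\it Step 1. The symbol $m_1$.} We claim that
\begin{align}\label{m1}
|m_1|\le Ct^{\ve/2}n\big(M_{d'}(\xi)+M_{d'}(\xi')\big).
\end{align}
This is trivial unless $y:=t^{\ve/2-q_b}n/|\xi_b'|<\frac12$. In that case $|\xi_b'|>2n$, so $n=[\zeta]$ and $|\xi_b|\approx|\xi_b'|$. It suffices to show that the logarithms of $[\xi]$, $\Omega_\pm$, $\min\{1,\omega_1\}$ and $\min\{1,\omega_2\}$ change by $O(y)$ between $\xi$ and $\xi'$.

For $[\xi]$ and $\omega_1$ the change is $O(n/|\xi_b'|)$. By (W2), the same is true for $\omega_2$ if $b\ne1$, and for $\Omega_\pm$ the change is $O(t_\pm^{q_3-q_b}n/|\xi_b'|)$. If $b=1$, then $\min\{1,\omega_2\}$ changes only if the smaller of the two values of $\omega_2$ is below one. At that point $\omega_2\ge\omega_1\ge ct_+^{q_1}|\xi_1'|$ by (W3), so the change is $O(t_+^{q_2-q_1}n/|\xi_1'|)$. All these quantities are $O(y)$, which proves \eqref{m1}.

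The first term in \eqref{m1} is estimated by Lemma \ref{lem:prod}, using $\|\phi\|_{\sigma,0}\le\|\phi\|_{\sigma,d}$. The second is estimated by \eqref{l1}.

{\it Step 2. The symbol $m_2$.} It vanishes unless $w_{\deg I}(\xi)<1$. So $I\in\{1,2\}$, and we may assume that $\omega_I(\xi)<1$. If $|\xi_b'|\le2n$, then \eqref{gain} holds by (W1). If $b\le I$, it holds by (W3). In both cases
\[
|m_2|\le Ct^{\mu\ve}n\big(M_{d+d'}(\xi)+M_{d'}(\xi)\big),
\]
and Lemma \ref{lem:prod} applies.

There remains the case $b>I$ and $|\xi_b'|>2n$, in which $n=[\zeta]$ and $\ell_d=q_I-q_b$. By (W3), $t_+^{q_I}|\xi_b|\le\omega_I\le w_{\deg I}(\xi)$. By (W1), $w_d(\zeta)\le t_+^{\ell_d}n^{b-I}$. Hence
\[
|m_2|\le Ct^{\mu\ve}\,t_+^{-\ell_d}M_{d'}(\xi)\le Ct^{\mu\ve}\,n^{b-I}\,w_d(\zeta)^{-1}M_{d'}(\xi).
\]
If $b-I=1$, apply Lemma \ref{lem:prod} to $w_d^{-1}\widehat\phi$, regarded as having degree zero. If $(I,b)=(1,3)$, then $|\xi_3'|>2n$ and (W2) show that $M_{d'}(\xi)\approx M_{d'}(\xi')$, and \eqref{l1} applies.
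\end{proof}

\subsection{The approximate solution}

Given normalized data, let $K_0=\operatorname{diag}(p_I)$ and
\[
U_0=(\rho_0,h_0,K_0,0,K_0-K_0^2,0),\qquad(h_0)_{Ia}=t^{\nu+\bar p_a-p_I}f_{Ia},\qquad\rho_0=t^\nu/\det f.
\]
Let $\Ua=S_tU_0$, where $S_t$ has symbol $\varphi(t^{\ve/2}\xi)$ and $\varphi\in C_c^\infty$ equals one near the origin. Denote by $\mathcal R$ the collection of errors obtained by inserting $\Ua$ into the full system.

\begin{lemma}\label{lem:app}
We have $\|U_0-\bar U\|_\sigma\le C\delta+t^{\nu/2}$, $\|\rho_0\|_\sigma+\|h_0\|_\sigma\le t^{\nu/2}$ and
\[
\|U_0-\Ua\|_\sigma\le Ct^{3\eta},\qquad\|\nabla\Ua\|_\sigma\le Ct^{\ve/2},\qquad\|\mathcal R\|_\sigma\le Ct^{3\eta-5\nu}.
\]
\end{lemma}
\begin{proof}
By \eqref{embed}, it suffices to use the graded $H^\sigma$ norm. Since $H^r$ is an algebra, $\|t^{\bar p_I-p_I}\|_{H^r}\le Ct^{-C\delta}$. As $f$ is upper triangular, the graded $H^r$ norms of $\rho_0,h_0$ are at most $C_{\mathcal K}t^{\nu-C\delta}$. This gives the first two bounds, for $\delta$ and $T$ small.

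The operators $1-S_t$ and $DS_t$ map $H^r$ to $H^\sigma$ with norm at most $Ct^{3\iota\ve/2}\le Ct^{3\eta}$, and $\partial_aS_t$ has norm at most $Ct^{-\ve/2}$ on $H^\sigma$. This gives the next two bounds.

The Kasner relations and the fact that $K_0$ is diagonal imply $DU_0=\cQ(U_0)$ and $\cQ_c(U_0)=0$. Hence $\mathcal R$ consists of
\[
(DS_t)U_0+S_t\cQ(U_0)-\cQ(S_tU_0),\qquad\cQ_c(S_tU_0)-\cQ_c(U_0),
\]
which are $O(t^{3\eta})$, and of terms containing $\nabla\Ua$, which are $O(t^{\ve/2-5\nu})$.
\end{proof}

\section{Weighted energy estimates}

\begin{definition}
A field $U$ on $I\times\TT$, with $I\subset(0,T]$ an interval, is \emph{admissible} for given normalized data if $\|U-U_0\|_\sigma\le t^\eta$ for all $t\in I$.
\end{definition}
By Lemma \ref{lem:app} and \eqref{embed}, an admissible field satisfies
\begin{align}\label{adm}
\begin{split}
&\|U-\bar U\|_\sigma\le C\delta+2t^{\nu/2},\qquad\|\rho\|_\sigma+\|h\|_\sigma+\|h\|_{C^1}\le1,\\
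&h_{aa}\ge t^{2\nu},\qquad|h_{Ia}|\le t^{\mu\ve}\quad(I\ne a).
\end{split}
\end{align}
With $E_I$ and $\mathcal P^b$ formed from such a field, define $\cL v=(\cL_ev,\cL_cv,\cL_gv)$ by
\[
\cL_ev=Dv-\cA^IE_Iv-\Lambda v,\qquad\cL_cv=\cC^IE_Iv-\cQ_c'(\bar U)v,\qquad\cL_gv=v_\Gamma-t^{-5\nu}\mathcal P^b\nabla_bv_h.
\]

\subsection{The linear estimate}

\begin{proposition}\label{prop:lin}
Let $U$ be admissible and $\sigma'\in\{\sigma-1,\sigma\}$. Assume that $\|v\|_{\sigma'+1}+\|Dv\|_{\sigma'}$ is locally bounded in $t$. Then, for almost every $t$,
\begin{align}\label{crude}
D\|v\|_{\sigma'}^2\le C\|v\|_{\sigma'}^2+C\|\cL_ev\|_{\sigma'}^2.
\end{align}
If the time interval is $(0,t_*]$ and $\|v\|_{\sigma'}=O(t^\eta)$, then
\begin{align}\label{refined}
t^{-\eta}\|v(t)\|_{\sigma'}^2+\int_0^t\tau^{-\eta}\|v\|_{\sigma'}^2\frac{d\tau}\tau\le C\int_0^t\tau^{-\eta}\|\cL v\|_{\sigma'}^2\frac{d\tau}\tau.
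\end{align}
\end{proposition}
\begin{proof}
Let $V=Mv$. Norms without subscript are $L^2$ or $\ell^2$ norms. Recall that $t^{\mu\ve}=t^{10\nu}$.

{\it Step 1. The energy identity.} The multiplier $M$ commutes with $\Lambda$ and $\cQ_c'(\bar U)$. The matrices $\cA^I,\cC^I$ shift degrees by $\deg I$. Hence \eqref{comm}, with $\phi=h_{Ib}$, gives
\begin{align}
\label{Veq}\|DV-\cA^IE_IV-\Lambda V-(D\log M)V\|&\le\|\cL_ev\|_{\sigma'}+Ct^\nu\|V\|,\\
\label{Vconstr}\|\cC^IE_IV\|&\le\|\cL_cv\|_{\sigma'}+C\|V\|.
\end{align}
Pair \eqref{Veq} with $V$ and integrate by parts, noting that the divergence of $E_I$ is $O(t^{\ve-\nu})$. Since $Dw_d\ge0$,
\begin{align}\label{energy}
\frac12D\|V\|^2\le\sum_\xi\Big(\operatorname{Re}\langle\Lambda\widehat V,\widehat V\rangle_S-D\log(\Omega_+^{3/2}\Theta)\,|\widehat V|_S^2\Big)+Ct^\nu\|V\|^2+\|\cL_ev\|_{\sigma'}\|V\|.
\end{align}
By \eqref{damping}, this proves \eqref{crude}.

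{\it Step 2. The zones $Z_1,Z_2,Z_3$ and $Z_*$.} Fix $a\ge1$ and set $m_{Ib}=h_{Ib}/h_{aa}$. Then
\[
\cC^a\nabla_aV=t^\nu h_{aa}^{-1}\,\cC^IE_IV-\sum_{(I,b)\ne(a,a)}\cC^I\big(\nabla_b(m_{Ib}V)-(\nabla_bm_{Ib})V\big).
\]
By \eqref{adm}, we have $|m_{Ib}|\le t^{-2\nu}$, $|\nabla m_{Ib}|\le C$, and $|m_{Ia}|\le t^{\mu\ve-2\nu}$ for $I\ne a$. Take Fourier coefficients, restrict to $Z_a$ and divide by $t^{q_a}\xi_a$. From \eqref{dominant} and \eqref{Vconstr} we obtain
\[
\|\one_{Z_a}\cC^a\widehat V\|\le Ct^\nu\big(\|V\|+\|\cL_cv\|_{\sigma'}\big).
\]
By Lemma \ref{lem:alg} and \eqref{damping}, the summand in \eqref{energy} is at most $\frac{3\eta}{20}|\widehat V|_S^2+C|\widehat V|_S|\cC^a\widehat V|$ on $Z_a$. On $Z_*$ we have $N(q_{a_+}-q_{a_-})\ge N\ve\ge\|\Lambda\|_S$, so the summand is at most $\frac\eta{20}|\widehat V|_S^2$. For $T$ small, it follows that
\begin{align}\label{energy2}
D\|V\|^2\le\frac\eta2\|V\|^2+C\|\one_{Z_0}\widehat V\|^2+C\|\cL v\|_{\sigma'}^2.
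\end{align}

{\it Step 3. The zone $Z_0$.} Write $O(F)$ for terms whose $\ell^2(Z_0)$ norm is at most $CF$, where $F=\|\cL v\|_{\sigma'}+t^\nu\|V\|$. By \eqref{outside} and Lemma \ref{lem:prod}, all the terms with spatial derivatives in $\cL v$ are $O(F)$ after applying $M$. The expression $\cL_gv$, and then the Codazzi and Gauss components of $\cL_cv$, give
\[
\widehat V_\Gamma=O(F),\qquad\widehat V_\cB=O(F),\qquad
\widehat V_\cE=\widehat V_K-\bar K\widehat V_K-\widehat V_K\bar K+(\tr\widehat V_K)\bar K+O(F).
\]
On $Z_0$ we have $D\log M_{\sigma',d}=-(1-\mu)\ell_d$. Inserting the formula for $\widehat V_\cE$ into the evolution equations, we arrive at
\begin{align*}
D\widehat V_\rho&=\nu\widehat V_\rho+O(F),\\
D(\widehat V_h)_{Ia}&=\big(\nu+\bar p_a-\bar p_I-(1-\mu)|\bar p_a-\bar p_I|\big)(\widehat V_h)_{Ia}+O(F),\\
D(\widehat V_K)_{IJ}&=-(\tr\widehat V_K)\bar K_{IJ}-(1-\mu)|\bar p_I-\bar p_J|(\widehat V_K)_{IJ}+O(F).
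\end{align*}
The map $X\mapsto(\tr X)\bar K$ is a projection onto a diagonal matrix, and $\nu+2\mu\le\eta/4$. Hence the propagator of this ODE from $\tau$ to $t\ge\tau$ has norm at most $C(t/\tau)^{\eta/4}$.

Each $\xi$ lies in $Z_0$ during an interval of times that begins at $0$, and $\widehat V=O(t^\eta)$. Duhamel's formula from $t=0$ and Young's inequality in the variable $\log t$ give
\[
\int_0^t\tau^{-\eta}\|\one_{Z_0}\widehat V\|^2\frac{d\tau}\tau\le C\int_0^t\tau^{-\eta}F^2\frac{d\tau}\tau.
\]
Multiply \eqref{energy2} by $t^{-\eta}$, integrate with respect to $dt/t$, and insert the last inequality. The term $C\tau^{2\nu}\|V\|^2$ is absorbed for $T$ small, and \eqref{refined} follows.
\end{proof}

\subsection{Local estimates for the full system}

\begin{proposition}\label{prop:stab}
Let $U$ be admissible on $(0,t_*]\times\TT$, and a $C^1$ solution of the full system on $(0,t_*]\times B(R)$, with $R\le2$.
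\begin{enumerate}
\item If $U$ is smooth on $(0,t_*]\times B(R)$ and $\chi\in C_c^\infty(B(R))$, then
\[
\|\chi(U-\Ua)\|_\sigma\le C\|\chi\|_{H^{\sigma+1}}\,t^{3\eta-5\nu}.
\]
\item If $\widetilde U$ is admissible for the same data and is also a $C^1$ solution on $(0,t_*]\times B(R)$, then $U=\widetilde U$ for $|x|<R-t^{\ve/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For point 1, take $\widetilde U=\Ua$ and $\sigma'=\sigma$. For point 2, take $\sigma'=\sigma-1$ and replace $\mathcal R$ by zero. In both cases $\|\nabla\widetilde U\|_{\sigma'}\le Ct^{\ve/2}$, by Lemma \ref{lem:app} or \eqref{deriv}. Let $u=U-\widetilde U$, and let $\chi'=1$ on the support of $\chi$. Subtracting the equations, we see that $\cL(\chi u)$ is a sum of terms of the forms
\[
(U-\bar U)\cdot\chi u,\quad(\widetilde U-\bar U)\cdot\chi u,\quad t^{-j\nu}P\,\nabla\widetilde U\cdot\chi u,\quad t^{-j\nu}P\,\nabla\chi\cdot\chi'u,\quad\chi\mathcal R.
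\]
Here $j\le5$, $P$ is a polynomial in $U,\widetilde U$, and all products respect the grading. Lemma \ref{lem:prod} and \eqref{adm} give
\begin{align}\label{Lu}
\|\cL(\chi u)\|_{\sigma'}\le C(\delta+t^{\nu/2})\|\chi u\|_{\sigma'}+C\|\chi\|_{H^{\sigma+1}}\big(t^{\ve/2}\|\chi'u\|_{\sigma'}+\|\mathcal R\|_{\sigma'}\big).
\end{align}
Apply \eqref{refined} to $v=\chi u$. The required regularity holds by smoothness in point 1, and by admissibility and \eqref{evol} in point 2. For $\delta$ and $T$ small, the first term in \eqref{Lu} is absorbed, and
\[
t^{-\eta}\|\chi u(t)\|_{\sigma'}^2\le C\|\chi\|_{H^{\sigma+1}}^2\int_0^t\tau^{-\eta}\big(\tau^\ve\|\chi'u\|_{\sigma'}^2+\|\mathcal R\|_{\sigma'}^2\big)\frac{d\tau}\tau.
\]
Taking $\chi'=1$ and using Lemma \ref{lem:app} proves point 1.

In point 2, the same inequality shows that $\|\chi'u\|_{\sigma'}=O(t^m)$, with $m\ge\eta$, implies $\|\chi u\|_{\sigma'}=O(t^{m+\ve/2})$. Using nested cutoffs, we conclude that $u$ vanishes to infinite order at $t=0$ on compact subsets of $B(R)$. Both fields are bounded in $C^1$. So the ordinary $L^2$ energy of $u$ on $B(R'-t^{\ve/2})$, $R'<R$, satisfies $D\|u\|^2\le C\|u\|^2$. It must therefore be zero.
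\end{proof}

\section{Construction of an actual solution: Proof of Theorems \ref{thm:exist}, \ref{thm:uniq}}

\subsection{Uniform bounds for smooth data}

We first relate the pointwise asymptotics to the weighted norms.
\begin{lemma}\label{lem:start}
Let $j=\lceil\sigma\rceil$ and let the normalized data be of class $C^{j+2}$. Suppose that a $C^3$ solution on $(0,T']\times B(2)$ satisfies \eqref{asym} for $|\alpha|\le j+2$, with $\theta\ge\theta_0$. Then, for every $\chi\in C_c^\infty(B(2))$, we have $\|\chi(U-U_0)\|_\sigma\le t^{2\eta}$ for all sufficiently small $t$.
\end{lemma}
\begin{proof}
By \eqref{asym} and \eqref{normalized}, $h-h_0$ and $K-K_0$ are $O(t^{\theta_0/2})$ in the graded $C^{j+2}$ norm. Since $\det h_0=t^{3\nu}\det f$, it follows that $\rho-\rho_0=O(t^{\theta_0/2-2\nu})$. By \eqref{Gamma}, $\Gamma=O(t^{\ve-5\nu})$ in the graded $C^{j+1}$ norm. The Codazzi and Gauss equations then bound $\cB$ and $\cE-(K_0-K_0^2)$. Altogether, $U-U_0=O(t^{\theta_0/4})$ in the graded $C^j$ norm. We conclude by \eqref{embed}, since $\theta_0/4>2\eta$.
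\end{proof}

\begin{proposition}\label{prop:smooth}
Consider smooth normalized data, and a smooth solution on $(0,T']\times B(2)$ that satisfies \eqref{asym} for all $\alpha$, with $\theta\ge\theta_0$. There is a field $U$ on $(0,T]\times\TT$ such that
\begin{align}\label{bound}
\|U-U_0\|_\sigma\le t^{2\eta}.
\end{align}
On $(0,T]\times B(1)$ it comes from a smooth solution, which agrees with the given one for small $t$. The time $T$ depends only on $\mathcal K$ and the parameters, and not on $T'$ or on higher norms of the data.
\end{proposition}
\begin{proof}
Let $t_j=2^{-j}T$ and $R(t)=\frac32-t^{\nu/(\sigma+2)}$. Consider the following statement.
\begin{itemize}
\item[$(P_j)$] There is a field $U$ on $(0,t_j]\times\TT$ satisfying \eqref{bound}. On $(0,t_j]\times B(R(3t_j/4))$ it comes from a smooth solution, equal to the given one for small $t$.
\end{itemize}
For $j$ large, depending on the given solution, $(P_j)$ holds by Lemma \ref{lem:start}: cut off the difference between that solution and $U_0$ outside $B(\frac32)$. We show that $(P_j)$ implies $(P_{j-1})$ for $j\ge1$. Then $(P_0)$ proves the proposition.

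Choose $\chi_j\in C_c^\infty(B(R(3t_j/4)))$ equal to one on $B(R(t_j))$, with $\|\chi_j\|_{H^{\sigma+1}}\le Ct_j^{-\nu}$. By Proposition \ref{prop:stab},
\[
\|\chi_j(U-\Ua)(t_j)\|_\sigma\le Ct_j^{3\eta-6\nu}.
\]
For $t>t_j$, let $U$ be the smooth solution of \eqref{evol} on $\TT$ with data $\Ua+\chi_j(U-\Ua)$ at $t_j$, and let $u=U-\Ua$. As long as $U$ is admissible, the computation leading to \eqref{Lu}, for the evolution equations alone and with $\chi=1$, gives $\|\cL_eu\|_\sigma\le C\|u\|_\sigma+\|\mathcal R\|_\sigma$. For $t\le2t_j$, \eqref{crude} and Lemma \ref{lem:app} then yield
\[
\|U-U_0\|_\sigma\le Ct^{3\eta-6\nu}\le t^{2\eta}.
\]
This improves the admissibility bound and controls the $C^1$ norm. By continuity, $U$ exists and satisfies \eqref{bound} up to $2t_j=t_{j-1}$.

The data at $t_j$ were not changed on $B(R(t_j))$. Hence $U$ smoothly continues the vacuum solution up to $2t_j$ on the ball of radius $R(t_j)-(2t_j)^{\ve/2}$. For $T$ small this radius exceeds $R(3t_j/2)$, which proves $(P_{j-1})$.
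\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{subsec:proof}

{\it Step 1. Normalization.} Lower $r$ slightly, keeping $s+\frac32<r\le s+2$. By Proposition \ref{prop:dense}, there are smooth data sets on a cube containing $\overline{Q'}$ in its interior that converge in $H^r$ to the given one. Fix $x_0\in\overline{Q'}$, and let $\bar p=p(x_0)$ and $0<\theta_0\le\frac12\min_{\overline Q}\{1-p_3,p_3-p_2\}$.

Rescale the coordinates by $x\mapsto x_0+lx$. This preserves Definition \ref{def:data} and \eqref{asym}, and it makes $\|p-\bar p\|_{H^r(B(3))}=O(l)$. Outside $B(2)$, use a cutoff to interpolate the Kasner angle to its value at $x_0$, and $f$ to the identity. For $l$ small, we obtain normalized data, with a common $\mathcal K$, for the given data set and for the tail of the approximating sequence.

{\it Step 2. Passing to the limit.} Theorem A and Proposition \ref{prop:smooth} give smooth solutions $U_m$ on a common domain $(0,T]\times B(1)$. By \eqref{bound} and \eqref{embed}, they are bounded in $H^{s+2\iota}$. By \eqref{evol}, $DU_m$ is bounded in $H^{s-1}$. A subsequence thus converges in $C_{loc}((0,T];H^s(B(1)))$ to a limit $U$. Since $s\ge4$, the equations show that the convergence also holds in $C^2$ in spacetime. As $\rho\det h=t^{4\nu}$, the limit frame is nondegenerate. So $U$ comes from a $C^2$ vacuum solution and solves the full system. By Lemma \ref{lem:prod} and Fatou's lemma,
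\begin{align}\label{limit}
\|\chi(U-U_0)\|_\sigma\le C_\chi t^{2\eta}\qquad\text{for all }\chi\in C_c^\infty(B(1)).
\end{align}
For a fixed $\chi$ equal to one on $B(\frac34)$, the field $U_0+\chi(U-U_0)$ is admissible, after shrinking $T$. By point 2 of Proposition \ref{prop:stab}, the limit on $B(\frac12)$ does not depend on the subsequence or on the approximation.

All constants are uniform for data that are bounded in $H^r$ and uniformly close to the given data. The same compactness and uniqueness argument therefore applies to the solutions of a sequence of such data sets, smooth or not. This proves point 3 on $B(\frac12)$.

{\it Step 3. Gluing.} Cover $\overline{Q'}$ by finitely many of the rescaled balls $B(\frac14)$. For smooth data, the local solutions agree with that of Theorem A for small $t$. By finite speed of propagation, they agree on the overlaps of these balls up to a uniform time. The same is then true of their limits. This proves points 1 and 3.

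{\it Step 4. Asymptotics.} We work in one of the balls. Let $j\le s-3$ be an integer. By \eqref{limit} and \eqref{embed}, $U-U_0=O(t^\eta)$ in the graded $C^j$ norm. Returning to $e,k$, and replacing $\bar p$ by $p(x)$, costs at most a factor $t^{-\nu-C\delta}$. So \eqref{asym} holds for $|\alpha|\le j$ with $\theta=\eta/2$.

Suppose that $j\ge2$. By \eqref{Gamma}, the spatial Ricci tensor satisfies $t^2\mathrm{Ric}=E\Gamma+\Gamma\star\Gamma=O(t^{2q_3-10\nu})$ in the graded $C^{j-2}$ norm. With $y=\tr K-1$, the equations \eqref{evol}, \eqref{constr} give
\begin{gather*}
Dy+(1+y)y=-t^2\tr\mathrm{Ric},\qquad D(K-K_0)=-yK-t^2\mathrm{Ric},\\
D(h-h_0)_{Ia}=(\nu+\bar p_a-p_I)(h-h_0)_{Ia}-\big((K-K_0)h\big)_{Ia}.
\end{gather*}
Integrate these in turn from $t=0$, where the decay already obtained removes the boundary terms. We find that $y$, $K-K_0$ and $h-h_0$ are $O(t^{2q_3-11\nu})$ in the graded $C^{j-2}$ norm. Hence \eqref{asym} holds for $|\alpha|\le j-2$ with $\theta=q_3\ge\min_{\overline Q}(1-p_3)$. This proves point 2.\qed

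\subsection{Proof of Theorem \ref{thm:uniq}}\label{subsec:uniq}

Take $s=4$ and $r=6$, so that $\lceil\sigma\rceil+2=8$. Near an arbitrary point $x_0$, carry out the normalization above with $\theta_0\le\theta$. After a cutoff, the given solution is admissible for small $t$, by Lemma \ref{lem:start}. So is the solution of Theorem \ref{thm:exist}, by \eqref{limit}. They coincide near $(0,x_0)$ by point 2 of Proposition \ref{prop:stab}.\qed

\section{Optimality: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use polarized Gowdy solutions, whose representation by Bessel functions is classical, see \cite{IM}. Write $x=x^3$ and $s_*=r-\frac32$. Fix $s$ with $\max\{4,r-2\}<s<s_*$.

{\it Step 1. The data.} For a function $v(x)>3$, set
\[
q=\frac4{v^2+3},\qquad(p_1,p_2,p_3)=\Big(q\frac{1-v}2,\ q\frac{1+v}2,\ 1-q\Big),\qquad c_{ij}=\delta_{ij}\,q^{-2p_i}.
\]
The exponents satisfy the Kasner relations and are strictly ordered, and every such triple arises from some $v>3$. We have $\sum_l(p_l-p_3)p_l'=0$ and $\sum_l(p_l-p_3)p_l=q$. Hence $\sum_l(p_l-p_3)\beta_l'=-q'=p_3'$, and \eqref{mom} holds. Let $\bar v$ correspond to $\bar p$. For a small $\epsilon_0>0$, choose
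\[
v(x)=\bar v+\epsilon_0\sum_{j\ge1}j^{-1}2^{-jr}\cos(2^jx)\in H^r.
\]
The partial sums give smooth data that are invariant under translations and reflections of $x^1$ and $x^2$. By uniqueness and point 3 of Theorem \ref{thm:exist}, the solution has the form
\[
{\bf g}=-dt^2+\sum_Ia_I(t,x)^2(dx^I)^2,\qquad e_I=a_I^{-1}\partial_I.
\]
By \eqref{asym}, $a_I=(t/q)^{p_I}(1+O(t^\theta))$, $D\log a_I=p_I+O(t^\theta)$ and $\partial_x\log a_I=O(|\log t|)$.

{\it Step 2. The explicit solution.} Let $R=a_1a_2$ and $P=\log(a_2/a_1)$. On the $(t,x)$ surface, with metric $-dt^2+a_3^2dx^2$ and connection $\nabla$, the vacuum equations give $\Box R=0$ and $\operatorname{div}(R\,\nabla P)=0$. Since $a_3\partial_tR\to1$ as $t\to0$, the function
\[
z=x+\int_0^ta_3^{-1}\partial_xR\,d\tau=x+O(t^q)
\]
satisfies $e_0z=e_3R$ and $e_3z=e_0R$. For small $t$ we have $e_0R>|e_3R|$. So $u_\pm=z\pm R$ are null coordinates, both increasing in $x$. In the coordinates $(R,z)$,
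\[
P_{RR}+R^{-1}P_R=P_{zz},\qquad P-v(z)\log R\to0\quad\text{locally uniformly as }R\to0.
\]

These conditions determine $P$ in backward characteristic triangles. Indeed, let $w$ be the difference of two such solutions, mollified in $z$. Then $w,w_z,w_{zz}\to0$. The equation $(Rw_R)_R=Rw_{zz}$ and the boundedness of $w$ force $w_R\to0$. The energy $\int(w_R^2+w_z^2)dz$ over the slices of such a triangle is nonincreasing in $R$, so $w=0$.

Writing $v=\bar v+\sum_nv_n\cos nz$, and $\gamma_E$ for Euler's constant, we conclude that
\[
P=\bar v\log R+\sum_nv_n\Big[\frac\pi2Y_0(nR)-\Big(\log\frac n2+\gamma_E\Big)J_0(nR)\Big]\cos nz.
\]
The large argument asymptotics of $J_0$ and $Y_0$ now give, for $R>0$,
\begin{align}\label{Bessel}
P=R^{-1/2}\big(F_+(u_+)+F_-(u_-)\big)+P^\flat,\qquad P^\flat\in H^{s+3}_{loc}.
\end{align}
Here $F_\pm$ are Fourier series with frequencies $\pm2^j$, whose coefficients are comparable to $2^{-j(r+1/2)}$ in modulus. The logarithm has cancelled the factor $j^{-1}$. Thus $F_\pm\in H^{s+2}$. On the other hand, $F_+\notin H^{s_*+2}$ on any interval. Indeed, for a cutoff $\chi\ge0$, the coefficient $\widehat{\chi F_+}(2^j)$ differs from $\widehat\chi(0)\widehat F_+(2^j)$ by a rapidly decaying sequence.

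{\it Step 3. The curvature.} Let $X=e_0+e_3$ and $\lambda=Xu_+=2XR>0$, and note that $Xu_-=0$. Denote derivatives in $u_+$ by the subscript $+$. For $A=1,2$, the component ${\bf R}(X,e_A,X,e_A)$ equals $a_A^{-1}\nabla^2a_A(X,X)$, up to a common sign. The sum of these two components vanishes in vacuum. This gives
\[
\nabla^2u_+(X,X)=2\nabla^2R(X,X)=\lambda^2\Big(\frac1{4R}-RP_+^2\Big).
\]
Their difference is, up to sign,
\[
\Psi=\nabla^2P(X,X)+(XP)(X\log R)=\lambda^2\Big(P_{++}+\frac3{4R}P_+-RP_+^3\Big).
\]

Fix a small $t>0$. By Theorem \ref{thm:exist}, $\lambda$ and $\partial_xu_\pm$ lie in $H^s$ on this slice. So $u_\pm(t,\cdot)$ are diffeomorphisms of class $H^{s+1}$. An $H^{s+1}_{loc}$ function of $(u_+,u_-)$ then restricts to an $H^{s+1/2}\subset H^{s_*}$ function on the slice: compose it with $(x,y)\mapsto(u_+(t,x),u_-(t,y))$ and take the trace on the diagonal. This applies to $R$, $P_+$, $F_\pm'$ and $P^\flat_{++}$. Since $\Box u_+=0$, we also have
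\[
e_3\lambda=\tfrac12\nabla^2u_+(X,X)+\lambda\,\partial_t\log a_3\in H^s,
\]
so that $\lambda\in H^{s+1}$. By \eqref{Bessel},
\[
\Psi-\lambda^2R^{-1/2}F_+''(u_+)\in H^{s_*}.
\]
If $\Psi$ were in $H^{s_*}$ on some interval of the slice, then $F_+''$ would be in $H^{s_*}$ on an interval. This contradicts Step 2.\qed

\end{document}
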